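\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,tikz,hyperref}

\newcommand{\Down}[1]{\lceil #1 \rceil}
\newcommand{\Up}[1]{\lfloor #1 \rfloor}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Menger's theorem for arbitrary sets of ends of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reich proved Menger's theorem for two sets $A$ and $B$ of vertices and ends of a digraph, assuming that $(A,B)$ is dispersed and after enlarging both sets.

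We show that, if separators may contain ends counted with their degree, it suffices that $A$ and $B$ share no end, and neither set has to be enlarged.
For dispersed pairs we also prove an Erd\H{o}s--Menger theorem in which only one of the two sets is enlarged.
\end{abstract}

\maketitle

\section{Introduction}
By Menger's theorem~\cite{menger}, the largest number of disjoint paths between two vertex sets $A$ and $B$ is the smallest size of a set separating them.
Aharoni and Berger~\cite{AB} proved the structural form conjectured by Erd\H{o}s: in every digraph, paths and separator can be chosen so that the separator consists of one vertex from each path.
In infinite graphs one would like $A$ and $B$ to contain ends as well.
For undirected graphs, such extensions were found by Halin~\cite{halin74} and Polat~\cite{polat91,polat94} in the numerical form, and by Bruhn, Diestel and Stein~\cite{BDS} in the structural form.
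For Zuther's~\cite{zuther} ends of digraphs, Reich recently obtained:

\begin{theorem}[{\cite[Theorem 1.2]{reich}}]\label{thm:reich}
Suppose that $(A,B)$ is a dispersed pair of sets of vertices and ends of a digraph, where all ends in $A$ contain in-rays and all ends in $B$ contain out-rays.
Then a largest family of disjoint $\Up{A}$--$\Down{B}$~tracks has the size of a smallest $A$--$B$~separator.
\end{theorem}
\noindent
Here a track is a directed path, ray or double ray, and $(A,B)$ is dispersed if each end in either set can be cut off from the other set by finitely many vertices.
The ends of a digraph are partially ordered.
The set $\Down{B}$ arises from $B$ by adding all ends below, and all vertices dominating, an end in $B$, and $\Up{A}$ is defined dually.

Theorem~\ref{thm:reich} is limited in three ways: it requires dispersedness, its tracks need not join $A$ to $B$, and it compares only cardinalities.
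We remove the first two limitations by admitting ends into separators.
Say that a track \emph{contains} the ends in which it starts or terminates.
An \emph{$A$--$B$~blocker} is a set $S$ of vertices and of ends in $A\cup B$ such that each $A$--$B$~track contains an element of $S$.
Its \emph{weight} is $\sum_{s\in S}d(s)$, where $d(v):=1$ for a vertex $v$, and $d(\omega)$ is the supremum of the numbers of disjoint in-rays in $\omega$ for an end $\omega\in A$, and of disjoint out-rays for an end $\omega\in B$ (cf.~\cite{HHdegree}).

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be sets of vertices and ends of a digraph that have no end in common.
Then the supremum of the sizes of families of disjoint $A$--$B$~tracks equals the minimum weight of an $A$--$B$~blocker.

The supremum is attained unless $B$ contains ends $b_1<b_2<\cdots$ none of which is finitely separated from $A$, or $A$ contains ends $a_1>a_2>\cdots$ none of which is finitely separated from $B$.
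\end{theorem}
\noindent
Such chains do not exist for dispersed pairs, for pairs with finitely many ends, or in undirected graphs.

Neither proviso can be dropped.
Let $A=B$ consist of the end of the one-way infinite ladder with all edges in both directions.
Then no two tracks are disjoint, but every blocker has weight at least~$2$.
With a common end, attainment can fail even in one-ended digraphs~\cite{HHdouble}.
The chains are needed because of the digraph in Figure~\ref{fig:grid}, which resembles a topological example from~\cite{TV}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\foreach \x in {1,...,6}{\foreach \y in {1,...,4}{
\fill (\x,\y) circle (1.5pt);
\draw[->,gray] (\x+0.1,\y) -- (\x+0.9,\y);
\draw[->,gray] (\x,\y+0.1) -- (\x,\y+0.9);}}
\draw[very thick] (3,1)--(7,1) (2,1)--(2,2)--(7,2) (1,1)--(1,3)--(7,3);
\foreach \y in {1,...,4}{\node at (7.6,\y) {$b_{\y}$};}
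\node at (0.3,1) {$A$};
\end{tikzpicture}
\caption{The bottom row $A$ and the set $B=\Down{B}$ of the ends of the rows are joined by any finite number of disjoint tracks, but not by infinitely many.}
\label{fig:grid}
\end{figure}

Reich asked for a structural form of Theorem~\ref{thm:reich} \cite[Problem 1.3]{reich}.
Our second theorem provides one in which $A$ is not enlarged at all.
Call a family $\cT$ of disjoint tracks and a blocker $S$ \emph{orthogonal} if each track in $\cT$ contains exactly one element of $S$, and each $s\in S$ is contained in exactly $d(s)$ tracks in $\cT$.

\begin{theorem}\label{thm:structure}
In the setting of Theorem~\ref{thm:reich}, suppose that $A$ and $B$ have no end in common.
Then some family of disjoint $A$--$\Down{B}$~tracks is orthogonal to some $A$--$\Down{B}$~blocker $S\subseteq V(D)\cup A$.
\end{theorem}
\noindent
If $A$ is enlarged too, then $S$ needs no ends, as Reich's question demands (Remark~\ref{rem:problem}).
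Dispersedness cannot be omitted here, since an orthogonal family attains the supremum, which is impossible in Figure~\ref{fig:grid}.

The difficulty in Theorem~\ref{thm:structure} is that other tracks can enter an in-ray of $A$ arbitrarily far out.
So the ray cannot simply be replaced by a vertex, and we do not reduce to the theorem of Aharoni and Berger.
We give a direct proof for digraphs of any size, which includes their theorem as the case $A,B\subseteq V(D)$.
Webs, waves, hindrances and safely deletable paths come from~\cite{aharoni87,AB}, and the use of popular vertices goes back to~\cite{ANS,AB}.
We combine these ideas with elementary submodels (see~\cite{soukup}).

We have not been able to remove the remaining enlargement:

\begin{problem}
In the setting of Theorem~\ref{thm:structure}, is some family of disjoint $A$--$B$~tracks orthogonal to an $A$--$B$~blocker?
\end{problem}

After fixing notation in Section~\ref{sec:notation}, we prove the two parts of Theorem~\ref{thm:main} in Sections~\ref{sec:formula} and~\ref{sec:attain}.
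Sections~\ref{sec:waves} to~\ref{sec:link} show that unhindered webs with rays as sources can be linked.
Theorem~\ref{thm:structure} is deduced in Section~\ref{sec:proof}.

\section{Basic notation}\label{sec:notation}
We follow~\cite{diestel}.
Throughout, $D$ is a digraph with vertex set $V$, and paths are directed.
A \emph{ray} is a one-way infinite path that is directed towards its endvertex (an \emph{in-ray}) or away from its startvertex (an \emph{out-ray}).
Its subrays are its \emph{tails}.
For rays $P,Q$ we write $P\le Q$ if there are infinitely many disjoint paths from $P$ to $Q$; otherwise a finite set meets all such paths.
This is a preorder, and its equivalence classes are the \emph{ends} of $D$.
Rays in distinct ends have finite intersection.

A \emph{track} is a path, a ray or a directed double ray.
It \emph{starts} in its first vertex if it has one, and in the end of its in-rays otherwise; where it \emph{terminates} is defined dually.
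An \emph{$A$--$B$~track} starts in $A$ and terminates in $B$.\footnote{We allow internal vertices in $A\cup B$. To forbid them, as in~\cite{reich}, delete all edges that enter $A\cap V$ or leave $B\cap V$, and replace each end by the ends of the new digraph that it contains.}
An end $a\in A$ is \emph{finitely separated from $B$} if a finite set of vertices meets all $a$--$B$~tracks, and dually for ends in $B$.
The pair $(A,B)$ is \emph{dispersed} if this holds for all ends in $A$ and in $B$.
An \emph{$A$--$B$~separator} is a set $S\subseteq V$ that meets all $A$--$B$~tracks and for which $(A,S)$ and $(S,B)$ are dispersed.

If a path leads from an in-ray to an out-ray in a different end, then the union of the three contains a track with tails in both rays.
Hence, if $A$ and $B$ share no end, an $A$--$B$~track that avoids a finite set $Z$ can be \emph{rerouted} in $D-Z$ onto any given in-ray of the end in which it starts, and onto any given out-ray of the end in which it terminates.

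For an end $b$, the set $\Down{b}$ consists of the ends $\omega\le b$ and the vertices $v$ that send infinitely many paths, disjoint except for $v$, to a ray in $b$.
We let $\Down{B}$ be the union of $B$ and the sets $\Down{b}$ for the ends $b\in B$, and define $\Up{A}$ dually.
If $b$ contains an out-ray and a track terminating in $\Down{b}$ avoids a finite set $Z$, then each of its vertices starts a track to $b$ in $D-Z$.

\begin{proposition}\label{prop:finite}
Suppose that all ends in $B$ contain out-rays, and let $Z$ be a finite set that meets all $a$--$B$~tracks for some end $a\notin B$.
Let $S$ consist of vertices on distinct members of a family of disjoint tracks terminating in $\Down{B}$.
Then $D-Z$ contains an $a$--$s$~track for only finitely many $s\in S$.
\end{proposition}
\begin{proof}
All but finitely many members of the family avoid $Z$.
If $s$ lies on one of these, then $D-Z$ contains an $s$--$B$~track, and hence no $a$--$s$~track.
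\end{proof}

\section{The min--max formula}\label{sec:formula}
We first prescribe the rays that tracks may use.
Let $\cA$ be a set of vertices and in-rays and $\cB$ a set of vertices and out-rays, such that any two of all these rays have finite intersection.
An \emph{$\cA$--$\cB$~track} starts in a vertex of $\cA$ or shares a tail with a ray in $\cA$, and terminates correspondingly in $\cB$.
Its \emph{points} are its vertices and the rays in $\cA\cup\cB$ with which it shares a tail.
The next lemma also follows from Heine's version of Menger's theorem for dipath spaces~\cite{heine}.

\begin{lemma}\label{lem:rays}
If there are no $k+1$ disjoint $\cA$--$\cB$~tracks, where $k$ is finite, then some set of at most $k$ vertices and rays contains a point of every $\cA$--$\cB$~track.
\end{lemma}
\begin{proof}
Let $\cT$ be a largest family of disjoint tracks.
The points of each $T\in\cT$, ordered along $T$, form a compact space in the order topology.
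Let $K$ be the product of these spaces.
For a track $F$, let $K_F\subseteq K$ consist of the tuples that contain a point of $F$.
This set is closed: if $F$ meets a ray in $T$ infinitely often, then the corresponding ray in $\cA\cup\cB$ is a point of $F$.

Consider the union of $\cT$ and finitely many further tracks.
Each of the finitely many rays that are points of these tracks has a tail that is disjoint from those of the tracks not using the ray, and is a proper tail of the others.
We may choose these tails disjoint, and contract each to a vertex.
In the resulting finite digraph, Menger's theorem yields a separator of size $|\cT|$, which consists of one point of each $T\in\cT$.
So the sets $K_F$ have the finite intersection property, and any tuple in their intersection is as desired.
\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:main}]
Let $\sigma$ be the supremum.
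At most $d(s)$ disjoint tracks contain a given $s$, so every blocker has weight at least $\sigma$.
If $\sigma$ is infinite, the vertices of a $\subseteq$-maximal family of disjoint tracks form a blocker of weight at most $\sigma$.
If $\sigma$ is uncountable, this family therefore has size~$\sigma$.

Let $\sigma$ be finite.
For each end $\omega\in A\cup B$ choose a set $\cR_\omega$ of $\min\{d(\omega),\sigma+1\}$ disjoint rays in $\omega$, namely in-rays if $\omega\in A$ and out-rays if $\omega\in B$.
Replace each end by these rays, and let $S$ be a set of size at most $\sigma$ given by Lemma~\ref{lem:rays}.
Let $S^*$ consist of the vertices in $S$ and the ends $\omega$ with $\emptyset\ne\cR_\omega\subseteq S$.
For these ends $|\cR_\omega|=d(\omega)$, so $S^*$ has weight at most $\sigma$.
An $A$--$B$~track containing no element of $S^*$ could be rerouted in $D-(S\cap V)$ onto chosen rays outside $S$.
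Hence $S^*$ is a blocker.
\end{proof}

\section{Attaining the supremum}\label{sec:attain}
Only the case $\sigma=\aleph_0$ remains.
Hamann and Heuer~\cite{HHubiquity} use the order on the ends in a related way to find infinitely many disjoint double rays, but without prescribing their ends.
We begin with a variant of Halin's argument for rays~\cite{halin65}.

\begin{lemma}\label{lem:thick}
Let $b\notin A$ be an end that contains $n$ disjoint out-rays for every $n\in\N$, and let $R\in b$ be an out-ray.
If there is an infinite family $\cQ$ of disjoint $A$--$V(R)$~tracks, then there are infinitely many disjoint $A$--$b$~tracks.
\end{lemma}
\begin{proof}
At stage $n\ge 0$ we have $n$ disjoint $A$--$b$~tracks.
The $i$-th is divided at a vertex $y_i$ into a \emph{fixed part} and an out-ray $P_i$, and each fixed part has all but finitely many vertices on one member of $\cQ$.
Obtain $D'$ from $D$ by deleting the fixed parts except for the $y_i$.
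Any two rays in $b$ have tails in $D'$, and are joined in $D'$ by infinitely many disjoint paths in either direction.
Indeed, otherwise an in-ray $N$ in a fixed part would satisfy $R\le N\le R$, contrary to $b\notin A$.

Choose disjoint out-rays $R_0,\dots,R_n\in b$ in $D'$, and $n+1$ disjoint paths in $D'$ from $P_i$ to $R_j$ for all $i,j$.
Let $X$ be the union of finite initial segments of the $P_i$ that contain the startvertices of these paths.
All but finitely many $Q\in\cQ$ avoid $X$ and the fixed parts.
So for some such $Q$, the union $Q\cup R$ contains an $A$--$b$~track $Q'$ in $D'-X$ that begins like $Q$.

We apply Lemma~\ref{lem:rays} in $D'$ with $\cB=\{R_0,\dots,R_n\}$, where $\cA$ consists of the $y_i$ and of $Q$ or, if $Q$ is finite, its first vertex.
Suppose that a set $S$ of size at most $n$ contains a point of every $\cA$--$\cB$~track.
Some $R_j$ neither lies in $S$ nor meets $S$.
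By rerouting onto $R_j$ we see that $S$ consists of one vertex from each $P_i$, and that one of these, say that on $P_1$, lies on $Q'$.
Then $S$ avoids the segment of $P_1$ in $X$, and one of the $n+1$ paths from there to $R_j$, a contradiction.

So there are $n+1$ disjoint $\cA$--$\cB$~tracks, and with the fixed parts they yield $n+1$ disjoint $A$--$b$~tracks.
Extend their fixed parts so that each gains the last vertex of a path from $R$ and the first vertex of a path to $R$, both disjoint from all such paths of earlier stages.
In the limit, the fixed parts form infinitely many disjoint tracks terminating in $b$.
\end{proof}

\begin{proof}[Proof of attainment in Theorem~\ref{thm:main}]
Assume that $\sigma=\aleph_0$ and that there is no chain as in the theorem.
Call a set of $A$--$B$~tracks \emph{small} if the sizes of its disjoint subfamilies have a finite bound.
We use induction on how many of the two sets $A,B$ contain an end.

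Suppose that the tracks terminating in some end $b\in B$ do not form a small set, and let $R\in b$ be an out-ray.
By rerouting, every $A$--$V(R)$~blocker of finite weight would be an $A$--$b$~blocker.
So by the formula there are arbitrarily many disjoint $A$--$V(R)$~tracks.
An end in $A$ that is finitely separated from $B$ is also finitely separated from $V(R)$.
Thus the induction hypothesis applies to $(A,V(R))$, and Lemma~\ref{lem:thick} completes the proof.
By symmetry we may now assume that, for each end, the tracks containing it form a small set.

The small sets form a proper ideal.
Fix an ultrafilter on the set of $A$--$B$~tracks that contains no small set; `almost all' refers to this ultrafilter.
Almost all tracks avoid any given finite set of vertices and ends.
Call a ray \emph{heavy} if almost all tracks meet it.
Tails of heavy rays are heavy.
Any two heavy rays are comparable, since outside every finite set there is a track that meets both.

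Let $A^*$ consist of the ends in $A$ with a heavy in-ray, and $B^*$ of the ends in $B$ with a heavy out-ray.
None of these is finitely separated from the other set.
So $A^*$ is well-ordered by $\le$, and $B^*$ by $\ge$.
If $A^*$ is infinite, let $a_1<a_2<\cdots$ be its least elements, with heavy in-rays $N_n\in a_n$.
If $B^*$ is infinite, let $b_1>b_2>\cdots$ be its greatest elements, with heavy out-rays $R_n\in b_n$.
We choose disjoint tracks $T_1,T_2,\dots$ recursively, writing $H$ for $T_1\cup\dots\cup T_{n-1}$.
Up to symmetry there are three cases.

\emph{Case 1: $A^*$ and $B^*$ are finite.}
Almost all tracks contain no end from $A^*\cup B^*$, and we choose only such tracks.
Then $H$ consists of finitely many vertices and finitely many rays that are not heavy, so almost all tracks avoid $H$.

\emph{Case 2: $B^*$ is infinite and, for some $m$, only finitely many $a\in A^*$ satisfy $a\le b_m$.}
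Discarding $b_1,\dots,b_{m-1}$, we assume $m=1$.
Each $T_n$ will share a tail with $R_n$ and start outside those finitely many ends.
Then $H$ consists of finitely many vertices and finitely many rays $P$, each of which is not heavy or satisfies $P\not\le R_n$.
Let $R$ be a tail of $R_n$ that avoids $H$.
Almost every track $F$ meets $R$ and starts outside the excluded ends.
It also avoids those vertices, the rays $P$ that are not heavy, and a finite set meeting all paths from the other rays $P$ to $R$.
So $F$ avoids $H$ up to its first vertex on $R$, and we obtain $T_n$ by continuing from there along $R$.

\emph{Case 3: $B^*$ is infinite and every $b_m$ lies above infinitely many ends in $A^*$.}
Then $a_n\le b_n$ for all $n$.
Each $T_n$ will share tails with $N_n$ and $R_n$.
For $i<n$ we have $N_n\not\le N_i$ and $R_i\not\le R_n$, so there is a finite set such that all paths from $N_n$ to $R_n$ avoiding it also avoid $H$.
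Join tails of $N_n$ and $R_n$ that avoid $H$ by such a path.
\end{proof}

Let us verify the example in Figure~\ref{fig:grid}.
Its vertex set is $\N^2$, with edges from $(x,y)$ to $(x+1,y)$ and $(x,y+1)$.
Every out-ray in the end $b_y$ of row $y$ shares a tail with that row, and $\Down{b_y}=\{b_1,\dots,b_y\}$.
Going up from $(n+1-y,1)$ to row $y$ and then to the right, for $y=1,\dots,n$, gives $n$ disjoint tracks.
In any family of disjoint tracks, all tracks run below the one with the leftmost start.
If that one terminates in $b_y$, the family has at most $y$ members.

\section{Waves}\label{sec:waves}
A \emph{web} $\Gamma=(D,\cA,B)$ consists of a digraph $D$, a set $B\subseteq V$ of \emph{sinks} and a set $\cA$ of in-rays, the \emph{sources}.
We require that any two sources have finite intersection, and that for each source $N$ a finite set meets all paths from $N$ to $B$.
We do not distinguish a source from its tails.
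For $U\subseteq V$, the web $\Gamma-U$ has digraph $D-U$, sinks $B\setminus U$, and those sources that meet $U$ only finitely often.

A \emph{thread} is an in-ray that shares a tail with a source, and a \emph{warp} is a family of disjoint threads.
A \emph{linkage} is a warp that has a thread for every source and all of whose endvertices are sinks.
The \emph{boundary} $\partial X$ of $X\subseteq V$ consists of the vertices in $X$ that are sinks or have an out-neighbour outside $X$.
A set $X$ together with a warp $\cW$ in $D[X]$ is a \emph{wave} if $\partial X$ is the set of endvertices of $\cW$; we often suppress $\cW$.
It suffices that the endvertices include $\partial X$, as superfluous threads can be discarded.
A source is \emph{spare} if it has a tail in $X\setminus V(\cW)$.
A wave with a spare source is a \emph{hindrance}, and $\Gamma$ is \emph{unhindered} if it has none.
The boundary of a wave of $\Gamma-U$ is always taken in $\Gamma-U$.

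\begin{lemma}\label{lem:merge}
For each ordinal $\alpha<\lambda$ let $\cW_\alpha$ be a family of disjoint paths and in-rays in $D[X_\alpha]$, and let $E\subseteq X:=\bigcup_\alpha X_\alpha$.
Suppose that $v\in X_\alpha$ is an endvertex of $\cW_\alpha$ whenever $v\in E$, and whenever $v$ is followed by a vertex outside $X_\alpha$ on a member of some $\cW_\beta$ with $\beta>\alpha$.
Then $E$ is the set of endvertices of a family of disjoint paths and in-rays in $D[X]$, each of which begins like a member of some $\cW_\alpha$ and meets $X_0$ only in $V(\cW_0)$.
\end{lemma}
\begin{proof}
Let $\ell(v)$ be the least $\alpha$ with $v\in X_\alpha$, and let $Y$ be the set of vertices $v$ that lie on $\cW_{\ell(v)}$.
Then $E\subseteq Y$.
For $v\in Y$ let $p(v)$ be its predecessor on $\cW_{\ell(v)}$, if there is one.
We have $\ell(p(v))\le\ell(v)$, and if this is strict, then $p(v)$ is an endvertex of $\cW_{\ell(p(v))}$.
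So $p(v)\in Y$.

As $p(v)$ is not an endvertex of $\cW_{\ell(v)}$, it does not lie in $E$, and it is not $p(w)$ for any $w$ with $\ell(w)>\ell(v)$.
Hence $p$ is injective and its image avoids $E$.
Iterating $p$ from the vertices of $E$ therefore gives disjoint paths and in-rays, traced backwards.
Along each of them $\ell$ is eventually constant.
\end{proof}

\begin{proposition}\label{prop:union}
Let $X_\alpha$ be a wave of $\Gamma-U_\alpha$ for $\alpha<\lambda$, with $X_\beta\cap U_\alpha=\emptyset$ whenever $\alpha<\beta$.
Then $X:=\bigcup X_\alpha$ is a wave of $\Gamma-(\bigcup U_\alpha\setminus X)$ in which the spare sources of $X_0$ remain spare.
In particular, every union of waves of $\Gamma$ is a wave.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:merge} with $E=\partial X$.
\end{proof}

The next lemma is the alternating path argument.

\begin{lemma}\label{lem:alternate}
Let $(X,\cW)$ be a wave of $\Gamma-U$ with a spare source $N$.
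Then there are $U'\subseteq U$ and a wave $X'\subseteq X$ of $\Gamma-U'$ in which $N$ is spare, such that for every $u\in U'$:
\begin{enumerate}[label=(\alph*)]
\item\label{itm:small} $D[X'+u]$ contains a warp whose set of endvertices is $\partial X'+u$;
\item\label{itm:large} $D[X+u]$ contains a warp whose set of endvertices is $\partial X+u$, and which has only finitely many vertices outside $V(\cW)\cup V(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $N$ lies in $X\setminus V(\cW)$; let $v_0$ be its endvertex.
Let $p$ map each vertex on $\cW$ or $N$ to its predecessor there, and each other vertex of $X$ to itself.
Then $p$ is injective, and its image avoids $\partial X+v_0$.

Let $I$ be the least set that contains $v_0$, and contains $p(w)$ whenever $w\in X$ lies in $I$ or is an out-neighbour of $I$.
Then $V(N)\subseteq I\subseteq X\setminus\partial X$, and each thread of $\cW$ meets $I$ in a tail or not at all.
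Let $X'$ consist of $I$ and its out-neighbours in $X$, and let $U'$ be the set of its out-neighbours in $U$.
In $\Gamma-U'$ we have $\partial X'\subseteq X'\setminus I$, and every vertex in $X'\setminus I$ is the first vertex outside $I$ on a thread that meets $I$.
Cutting the threads at these vertices shows that $X'$ is a wave of $\Gamma-U'$ in which $N$ is spare.

Given $u\in U'$, take a shortest sequence $v_0,w_1,v_1,\dots,v_{n-1},w_n=u$ such that each $w_i$ equals $v_{i-1}$ or is an out-neighbour of it, and $v_i=p(w_i)$ for $i<n$.
The $v_i$ are distinct, and so are the $w_i$.
Modify $p$ to a map $p'$ on $X+u$ by setting $p'(w_i):=v_{i-1}$.
Then $p'$ is injective, its image avoids $\partial X+u$, and it maps $X'+u$ into $I$.
Moreover $p'(w)w$ is an edge unless $p'(w)=w$.
So iterating $p'$ from $\partial X'+u$, or from $\partial X+u$, gives disjoint in-rays.
As we changed only finitely many values, these are threads as required.
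\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\Gamma$ be unhindered and let $X$ be a wave of $\Gamma-U$ with a spare source.
Then there is $u\in U$ such that $X+u$ is a wave of $\Gamma-(U-u)$, with boundary contained in $\partial X+u$, in which all other spare sources remain spare.
In particular, if $U$ is finite, then $X$ has at most $|U|$ spare sources.
\end{lemma}
\begin{proof}
In Lemma~\ref{lem:alternate} we have $U'\neq\emptyset$, since $\Gamma$ is unhindered.
Apply~\ref{itm:large} to any $u\in U'$.
The last assertion follows by induction on $|U|$.
\end{proof}

\section{Safe threads}\label{sec:safe}
The aim of this section is:

\begin{theorem}\label{thm:safe}
Let $N$ be a source of an unhindered web $\Gamma$.
Then there is a thread $P$ from $N$ to a sink such that $\Gamma-V(P)$ is unhindered.
\end{theorem}
\noindent
For webs whose sources are vertices, this is due to Aharoni~\cite{aharoni87} in the countable case and to Aharoni and Berger~\cite{AB} in general.
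We first shield a tail of $N$ from all other threads.

\begin{lemma}\label{lem:shield}
Every source $N$ of an unhindered web $\Gamma$ has a tail $N'$, with endvertex $r$ say, that contains no sink and has the following property.
If we delete all edges outside $N'$ that enter $N'$ or leave $N'-r$, then the resulting web $\Gamma'$ is unhindered.
\end{lemma}
\begin{proof}
Let $Z$ be a finite set meeting all paths from $N$ to $B$.
We may assume that $N$ avoids $Z$.
Let $C$ be the set of vertices that can be reached from $N$ in $D-Z$.
Then $C$ is a wave of $\Gamma-Z$ with empty boundary.
So we can choose a finite set $U$ of minimum size such that some wave $(X,\cW)$ of $\Gamma-U$ has a tail of $N$ in $X\setminus\partial X$.
By Lemma~\ref{lem:absorb}, no such wave has a spare source.

Only finitely many threads of $\cW$ meet $N$.
Otherwise infinitely many of them avoid $Z$, and thus end in $C$.
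But the boundary of $X\cup(C\setminus U)$ in $\Gamma-(U\cup(Z\setminus X))$ lies in $\partial X\setminus C$.
Discarding those threads would give a wave with infinitely many spare sources, contrary to Lemma~\ref{lem:absorb}.

As $N$ is not spare, it now shares a tail $N'\subseteq X\setminus\partial X$ with a thread of $\cW$.
Define $\Gamma'$ using this tail.
No deleted edge lies on $\cW$, and every deleted edge has its head in $X\cup U$.
In particular, $X$ is a wave of $\Gamma'-U$.
Suppose that $\Gamma'$ has a hindrance $X'$.
By Proposition~\ref{prop:union}, $X'\cup X$ is a wave of $\Gamma'-(U\setminus X')$ with a spare source.
Restoring the deleted edges does not change its boundary, and this boundary avoids $N'$.
Now Lemma~\ref{lem:absorb} contradicts the minimality of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safe}]
Take $N'$, $r$ and $\Gamma'$ from Lemma~\ref{lem:shield}, and work in the digraph of $\Gamma'$.
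The web $\Gamma_0:=\Gamma-V(N')=\Gamma'-V(N')$ is unhindered, because no edge of $\Gamma'$ enters $N'$ from outside.
By Zorn's lemma there is a maximal set $K$ of vertices of $\Gamma_0$ such that each of them can be reached from $r$ within $K+r$, and $\Gamma_0-F$ is unhindered for every finite $F\subseteq K$.
If $K$ contains a sink, we extend $N'$ within $K$ to that sink and are done.
So suppose that it does not.

Let $Q$ be the union of all waves of the webs $\Gamma_0-F$ with $F\subseteq K$ finite, and set $K':=K\setminus Q$.
Every out-neighbour $y\notin K$ of $K+r$ lies in $Q$.
Indeed, by maximality some $\Gamma_0-F-y$ has a hindrance, and Lemma~\ref{lem:absorb} turns it into a wave of $\Gamma_0-F$ containing $y$.
We show that $Q$ is a wave of $\Gamma_0-K'$.
Then $Q\cup K'\cup V(N')$ is a wave of $\Gamma'$ in which $N$ is spare, a contradiction.

\emph{Step 1: If $X$ is a wave of $\Gamma_0-F$, with $F\subseteq K$ finite, and $t\in K\setminus F$, then $t\notin\partial X$ and $X-t$ is a wave of $\Gamma_0-F-t$.}
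This is clear if $t$ lies on no thread of $X$.
Otherwise discard the thread through $t$, with endvertex $z$ say.
This makes $X\setminus\{t,z\}$ a hindrance of $\Gamma_0-F-\{t,z\}$.
As $\Gamma_0-F-t$ is unhindered, we have $z\ne t$, and Lemma~\ref{lem:absorb} shows that $X-t$ is a wave of it.

\emph{Step 2: Every $y\in Q$ lies in a wave $Y\subseteq Q$ of $\Gamma_0-K'$.}
For each $x\in Q$ fix a finite set $F(x)\subseteq K$ and a wave $X(x)$ of $\Gamma_0-F(x)$ that contains $x$.
Let $y_0=y,y_1,y_2,\dots$ list a countable subset of $Q$ that contains $F(x)\cap Q$ for each of its elements $x$.
Set
\[
F_n:=F(y_0)\cup\dots\cup F(y_n),\qquad X_n:=X(y_n)\setminus F_n,\qquad Y:=\bigcup\nolimits_n X(y_n).
\]
By Step~1, $X_n$ is a wave of $\Gamma_0-F_n$, and it avoids $F_m$ for all $m\le n$.
Note that $F_n\subseteq Y\cup K'$ for all $n$.
Let $E$ be the boundary of $Y$ in $\Gamma_0-K'$.
A vertex in $E\cap X(y_n)$ lies in $\partial X(y_n)$, so by Step~1 it is not in $K$ and thus lies in $X_n$.
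Moreover $E\cap X_n\subseteq\partial X_n$.
So Lemma~\ref{lem:merge}, applied to the waves $X_n$ and to $E$, shows that $Y$ is a wave of $\Gamma_0-K'$.

By Step~2 and Proposition~\ref{prop:union}, $Q$ is a wave of $\Gamma_0-K'$.
\end{proof}

\section{Linking unhindered webs}\label{sec:link}
In this section we prove:

\begin{theorem}\label{thm:link}
Every unhindered web has a linkage.
\end{theorem}
\noindent
For a regular uncountable cardinal $\kappa\le|V|$, we use clubs and stationary sets in $[V]^{<\kappa}$.
An intersection of fewer than $\kappa$ clubs is a club, and a choice function on a stationary set is constant on a stationary subset~\cite[Chapter 8]{jech}.

\begin{lemma}\label{lem:stationary}
If $\Gamma$ is unhindered, then the set $\cS$ of all $Y\in[V]^{<\kappa}$ for which $\Gamma-Y$ has a hindrance is not stationary.
\end{lemma}
\begin{proof}
Suppose that it is.
For $Y\in\cS$, Lemma~\ref{lem:alternate} provides a set $U_Y\subseteq Y$ and a hindrance $X_Y$ of $\Gamma-U_Y$ that avoids $Y$ and satisfies~\ref{itm:small}.
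As $\Gamma$ is unhindered, $U_Y\ne\emptyset$.
Call a vertex $u$ \emph{popular} if $u\in U_Y$ for stationarily many $Y\in\cS$.
By pressing down, the sets $Y$ for which $U_Y$ contains an unpopular vertex form a non-stationary set.
Remove them from $\cS$.

We choose $Y_\alpha\in\cS$ for $\alpha<\kappa$, and write $X_\alpha$ and $U_\alpha$ for the associated sets.
We also choose a warp $\cW_\alpha$ in $D[X_\alpha]$ with set of endvertices $\partial X_\alpha$, and a further thread $P_\alpha$ in $D[X_\alpha]$ that avoids $\cW_\alpha$.
For $\alpha=0$, let $Y_0$ be arbitrary and let $P_0$ be a tail of a spare source.
For $\alpha>0$, first pick $u_\alpha\in\bigcup_{\gamma<\alpha}U_\gamma$; by bookkeeping we arrange that every vertex in $\bigcup_{\gamma<\kappa}U_\gamma$ is picked at some stage.
As $u_\alpha$ is popular, we can choose $Y_\alpha$ such that $u_\alpha\in U_\alpha$ and, for all $\gamma<\alpha$,
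\[
Y_\alpha\text{ contains }Y_\gamma\text{, }V(P_\gamma)\text{ and every thread of }\cW_\gamma\text{ that it meets.}
\]
These are fewer than $\kappa$ club conditions.
By~\ref{itm:small}, choose $\cW_\alpha$ and $P_\alpha$ so that an edge leads from the endvertex of $P_\alpha$ to $u_\alpha$.

Let $X:=\bigcup_\alpha(X_\alpha\cup U_\alpha)$, and let $E$ be its boundary in $\Gamma$.
Then $E\cap X_\alpha\subseteq\partial X_\alpha$ for all $\alpha$.
Partition $V$ into \emph{layers}, two vertices being in the same layer if they lie in the same sets $Y_\alpha$.
Each thread of each $\cW_\alpha$ lies in a single layer, and $P_\beta$ lies in the layer $Y_{\beta+1}\setminus Y_\beta$.

For each layer $L$, apply Lemma~\ref{lem:merge} to the sets $X_\alpha\cap L$, the threads of $\cW_\alpha$ in $L$, and the set $E\cap L\cap\bigcup X_\alpha$.
If $L=Y_{\beta+1}\setminus Y_\beta$, we put the index $\beta$ first.
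The hypothesis holds because a layer that meets $X_\alpha$ avoids $Y_\alpha\supseteq U_\alpha$, so an edge within $L$ can leave $X_\alpha$ only from $\partial X_\alpha$.
All layers together give a warp in $\bigcup X_\alpha$ whose set of endvertices is $E\cap\bigcup X_\alpha$, and which avoids every $P_\beta$.

Each remaining vertex of $E$ is $u_\alpha$ for some $\alpha>0$, and we add $P_\alpha$ extended by $u_\alpha$ for one such $\alpha$.
This makes $X$ a wave of $\Gamma$ in which the source of $P_0$ is spare, a contradiction.
\end{proof}

From now on, a \emph{model} is an elementary submodel $M$ of $H(\theta)$, for a fixed and sufficiently large regular $\theta$, such that the cardinal $|M|$ is a subset of $M$.
We write $\Gamma-M$ for $\Gamma-(V\cap M)$.
Countable elements of $M$ are subsets of $M$.

\begin{lemma}\label{lem:model}
Let $\Gamma$ be unhindered and let $M$ be a model with $\Gamma\in M$.
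Then $\Gamma-M$ is unhindered, and every source not in $M$ is a source of $\Gamma-M$.
\end{lemma}
\begin{proof}
For the first assertion we may assume $V\not\subseteq M$.
Let $\gamma$ be the least ordinal not in $M$; then $|M|\le\gamma<|V|\in M$.
Let $\kappa$ be the least ordinal in $M$ above $\gamma$.
It is regular and uncountable, as otherwise $M\cap\kappa=\gamma$ would be cofinal in it.
By Lemma~\ref{lem:stationary} and elementarity, some club $C\in M$ in $[V]^{<\kappa}$ avoids $\cS$.
Now $V\cap M$ is the directed union of the fewer than $\kappa$ sets in $C\cap M$.
So it lies in $C$, and $\Gamma-M$ is unhindered.

Suppose that a source $N$ meets $M$ in an infinite set $W$.
Let $Z$ be a smallest set meeting all paths from $W$ to $B$; it is finite.
By Menger's theorem there are $|Z|$ disjoint such paths.
Their set of startvertices lies in $M$, so by elementarity we may take the paths in $M$.
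As $Z$ lies on them, $Z\in M$.

The vertices of $D-Z$ that cannot reach $B$ in $D-Z$ form a wave of $\Gamma-Z$ with empty boundary.
It contains every tail of $N$ that avoids $Z$, since each vertex of such a tail is preceded on it by a vertex of $W$.
By Lemma~\ref{lem:absorb}, only finitely many sources have a tail in this wave.
Their set lies in $M$, and hence $N\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
We show the following by induction on the infinite cardinal $\mu\le|\cA|+\aleph_0$, simultaneously for all unhindered webs $\Gamma'$ of the form $\Gamma-U$.
\emph{Every $Z\subseteq H(\theta)$ with $|Z|\le\mu$ is contained in a model $M\ni\Gamma'$ of size $\mu$ such that the sources of $\Gamma'$ in $M$ are joined to sinks by a warp in $D[V\cap M]$.}
The theorem is the case $Z=\cA$.

If $\mu=\aleph_0$, take any countable model containing $Z$ and $\Gamma'$, and enumerate its sources.
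By Theorem~\ref{thm:safe} and elementarity, we can join them to sinks one at a time by threads in $M$, keeping the remaining web unhindered after each step.

Let $\mu$ be uncountable, and write $Z\subseteq\{z_\xi:\omega\le\xi<\mu\}$.
We build a continuous increasing chain of models $(M_\xi)_{\omega\le\xi\le\mu}$ with $|M_\xi|=|\xi|$ and $\xi\subseteq M_\xi$.
The model $M_\omega\ni\Gamma'$ comes from the countable case.
Given $M_\xi$, the web $\Gamma'-M_\xi$ is unhindered by Lemma~\ref{lem:model}.
Let $M_{\xi+1}$ be given by the induction hypothesis for $|\xi|$, this web and the set $M_\xi\cup\{\xi,z_\xi\}$.
By Lemma~\ref{lem:model} again, all sources of $\Gamma'$ in $M_{\xi+1}\setminus M_\xi$ are then joined to sinks by a warp with vertices in $M_{\xi+1}\setminus M_\xi$.
These warps and the one for $M_\omega$ are pairwise disjoint, so $M_\mu$ is as desired.
\end{proof}

\section{Proof of the structural theorem}\label{sec:proof}
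We first treat webs.
The points of a thread are its vertices and its source.

\begin{theorem}\label{thm:web}
Every web has a warp $\cT$ of threads ending in sinks, and a set $S$ consisting of one point of each thread in $\cT$, such that every thread ending in a sink has a point in $S$.
\end{theorem}
\begin{proof}
The union $X$ of all waves is a wave, with warp $\cW$ say.
Let $\cA'$ be the set of sources that meet $X$ only finitely often, and set $S:=\partial X\cup\cA'$.
A thread that ends in a sink and whose source is not in $\cA'$ meets $X$, and hence $\partial X$.

Delete $X\setminus V(\cW)$ and all edges outside $\cW$ with head on $\cW$.
Let $\Gamma'$ be the web on the remaining digraph with sources $\cW\cup\cA'$ and the remaining sinks.
Suppose that it has a hindrance $X'$.
By Lemma~\ref{lem:merge}, $X\cup X'$ is a wave of $\Gamma$, so $X'\subseteq X$ and the spare source of $X'$ is some $W\in\cW$.
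The endvertex of $W$ is a sink or has an out-neighbour outside $X$.
So $W$ contains a boundary vertex of $X'$, which in $\Gamma'$ can be reached only along $W$.
Thus $W$ is not spare, a contradiction.

By Theorem~\ref{thm:link}, $\Gamma'$ has a linkage $\cT$.
Its thread from $W\in\cW$ meets $X$ precisely in $W$, and its threads from $\cA'$ avoid $X$.
So $S$ consists of one point of each.
\end{proof}

It remains to replace $\Down{B}$ by a set of vertices.
For this we use~\cite[Lemma 4.1]{reich}: if $Z\subseteq V$ is finite and $b$ is an end containing an out-ray, then the maximum number of disjoint $Z$--$\Down{b}$~tracks is the minimum number of vertices needed to meet all $Z$--$b$~tracks.

\begin{lemma}\label{lem:frontier}
In the setting of Theorem~\ref{thm:structure} there are a set $B'\subseteq V$ and a family $\cQ$ of disjoint $B'$--$\Down{B}$~tracks, one starting in each vertex of $B'$, such that
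\begin{enumerate}[label=(\roman*)]
\item\label{itm:disp} $(A,B')$ is dispersed, and
\item\label{itm:meet} every track from $A$ to $\Down{B}\cup V(\cQ)$ meets $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ consist of $A\cap V$ and the vertices of a maximal family of disjoint in-rays in ends of $A$.
Every track starting in $A$ meets $U$.
Let $b\in B$ be an end, and let $Z$ be a finite set meeting all $A$--$b$~tracks.
A vertex of $U$ that starts a track to $b$ in $D-Z$ is preceded on its in-ray by a vertex of $Z$, so there are only finitely many such vertices.
Hence a smallest set $Z_b$ meeting all $U$--$b$~tracks is finite.

Let $Y_b$ consist of $Z_b$ and the vertices that start a track to $b$ in $D-Z_b$.
No smaller set than $Z_b$ meets all $Z_b$--$b$~tracks, so there is a family $\cQ_b$ of $|Z_b|$ disjoint $Z_b$--$\Down{b}$~tracks.
These lie in $Y_b$.
For a vertex $b\in B$ set $Y_b=Z_b:=\{b\}$, and let $\cQ_b$ consist of the trivial track.

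Let $Y:=\bigcup_{b\in B}Y_b$, and let $B'$ consist of the vertices in $Y$ that lie in $U$ or have an in-neighbour outside $Y$.
A vertex in $Y_b\setminus Z_b$ is not in $U$ and has all its in-neighbours in $Y_b$.
So Lemma~\ref{lem:merge}, with all edges reversed and $E=B'$, yields $\cQ$ inside $Y$.
Now~\ref{itm:disp} follows from Proposition~\ref{prop:finite}.
A track as in~\ref{itm:meet} meets $Y$, and its part up to a vertex of $Y$ meets $U$.
It therefore contains a path from $U$ to $Y$, and the first vertex in $Y$ on that path lies in $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By dispersedness, $A$ and $\Down{B}$ share no end.
Take $B'$ and $\cQ$ from Lemma~\ref{lem:frontier}.
For each end $a\in A$, let $Z_a$ be a finite set meeting all $a$--$B'$~tracks, and let $\cR_a$ be a set of $\min\{d(a),|Z_a|+1\}$ disjoint in-rays in $a$.
To each vertex $v\in A$ attach a new in-ray with endvertex $v$.
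All these rays are the sources of a web with sinks $B'$, to which we apply Theorem~\ref{thm:web}.
In the resulting set $S$, replace each new in-ray, and each vertex on one, by the endvertex of that ray.
Removing the new rays turns the warp into a family $\cT$ of disjoint $A$--$B'$~tracks, and every $(A\cap V)$--$B'$~track meets $S\cap V$.

We claim that if an $a$--$B'$~track $T$ avoids $S\cap V$, for an end $a\in A$, then $\cR_a\subseteq S$.
By Proposition~\ref{prop:finite}, the set $S_a$ of vertices in $S$ that are reached by a track from $a$ in $D-Z_a$ is finite.
Given $N\in\cR_a$, choose a tail of $N$ and a path from it to $T$ that avoid $Z_a\cup S_a$.
Both then avoid $S\cap V$.
Together with $T$ they contain a thread from $N$ to $B'$ with no vertex in $S$, so $N\in S$ as claimed.

Obtain $S^*$ from $S$ by replacing each ray with its end.
By the claim, $S^*$ is an $A$--$B'$~blocker.
If an end $a$ lies in $S^*$, then some track in $\cT$ starts in $a$ and avoids $S\cap V$, so $\cR_a\subseteq S$.
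Hence exactly $|\cR_a|$ tracks in $\cT$ start in $a$, and none of them contains a vertex of $S$.
As they all meet $Z_a$, we have $|\cR_a|=d(a)$.
Thus $\cT$ and $S^*$ are orthogonal.

Cut each track in $\cT$ at its first vertex in $B'$, which exists by~\ref{itm:disp}.
It is still an $A$--$B'$~track, so it retains its element of $S^*$.
By~\ref{itm:meet}, it now meets $V(\cQ)$ only in its last vertex.
Appending the tracks in $\cQ$ therefore gives disjoint $A$--$\Down{B}$~tracks that are orthogonal to $S^*$.
Finally, $S^*$ is an $A$--$\Down{B}$~blocker by~\ref{itm:meet}.
\end{proof}

\begin{remark}\label{rem:problem}
To answer Reich's question in this setting, take $B'$ and $\cQ$ from Lemma~\ref{lem:frontier}, and obtain $A'$ and $\cQ'$ by applying that lemma to $(A,B')$ with all edges reversed.
Apply Theorem~\ref{thm:structure} to the vertex sets $A'$ and $B'$, and shorten the paths so that they meet $A'$ only in their first and $B'$ only in their last vertex.
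Then extend them along $\cQ'$ and $\cQ$.
By~\ref{itm:disp}, a track from $\Up{A}$ that avoids $B'$ can be redirected to start in $A$ and still avoid $B'$.
So~\ref{itm:meet} holds for $\Up{A}$ too, and the resulting $\Up{A}$--$\Down{B}$~tracks are disjoint.
The blocker consists of one vertex of each and meets all $A$--$B$~tracks.
By Proposition~\ref{prop:finite} and its dual, it is an $A$--$B$~separator.
\end{remark}

\end{document}
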